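\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\ord}{ord}

\title[A short proof of the degree bound for models with ML degree one]{A short proof of the degree bound for one-dimensional\\ discrete models with maximum likelihood degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

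\begin{document}

\begin{abstract}
We give a short proof, valid for every $n$, that a one-dimensional discrete model with maximum likelihood degree one in the simplex $\Delta_n$ has degree at most $2n-1$. We remove the coordinates of the model from their sum in order of degree and count sign changes in what remains. The count uses only the lemma behind Descartes' rule of signs. It needs no Newton diagrams, case analysis or computer calculations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The probability distributions on $n+1$ events form the simplex $\Delta_n\subseteq\RR^{n+1}$, whose subsets are called \emph{discrete statistical models}. To fit a model to data, one maximizes a likelihood function. The number of complex critical points of this function, for general data, is the \emph{maximum likelihood (ML) degree}. This paper concerns parametrized curves for which this number is one.

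\begin{example}\label{ex:coin}
Toss a coin with bias $t$ three times, and record whether the results are mixed, all heads, or all tails. This gives the cubic curve in $\Delta_2$ parametrized by
\[
p(t)=\bigl(3t(1-t),\ t^3,\ (1-t)^3\bigr).
\]
For observed counts $(u_0,u_1,u_2)$, the only critical point of the log-likelihood $\sum_\nu u_\nu\log p_\nu(t)$ is $t=(u_0+3u_1)/(2u_0+3u_1+3u_2)$. So the ML degree is one.
\end{example}

Bik and Marigliano~\cite{BM} based their classification of such models on the following bound. They proved it for $n\leq 4$, partly by computer, and conjectured it in general~\cite[Theorem~1.2 and Conjecture~8.1]{BM}.

\begin{theorem}\label{thm:models}
For every $n$, a one-dimensional discrete model $\MM\subseteq\Delta_n$ of ML degree one satisfies
\[
\deg(\MM)\leq 2n-1.
\]
\end{theorem}

Am\'endola, Nguyen and Oldekop~\cite{ANO} settled the conjecture by deducing it from a theorem of D'Angelo, Kos and Riehl~\cite{DKR}: a polynomial $P(x,y)$ with $N\geq 2$ terms and positive coefficients which equals $1$ on the line $x+y=1$ has degree at most $2N-3$.

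The earlier proofs of that theorem study the \emph{Newton diagram}, the array of signs of the coefficients of $(P-1)/(x+y-1)$. They count \emph{nodes}, local sign patterns that force a term of $P-1$. The original proof modifies the diagram through many cases, whose number is reduced in~\cite[Section~3]{ANO}. The simplest proof we know of is due to Lebl and Peters~\cite[Sections~2--3]{LP}. They show that the support of the diagram is connected, use this to fill its zeros with signs without increasing the number of nodes, and then compare sign changes in consecutive rows of the filled diagram. Brooks and Grundmeier~\cite{BG} keep the filling step and do the final count with Betti numbers.

Our contribution is a proof that works directly with polynomials in one variable $s$. We remove the coordinates of the model from their sum one at a time, in order of degree. After a substitution, each rise in degree is a multiplication by $1-s$, which creates at least one sign change. Each removal alters one coefficient, which destroys at most two. After $n-1$ removals only two terms are left, so the degree is at most $2(n-1)+1$.

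\begin{example}[Example~\ref{ex:coin} continued]
Put $t=s/(s-1)$. The three coordinates become $-3s/(1-s)^2$, $-s^3/(1-s)^3$ and $1/(1-s)^3$. Write their sum $1$ over the denominator $(1-s)^2$, remove the first coordinate, and pass to the denominator $(1-s)^3$. The successive numerators are
\[
1-2s+s^2\quad\xrightarrow{\ +\,3s\ }\quad 1+s+s^2\quad\xrightarrow{\ \cdot\,(1-s)\ }\quad 1-s^3.
\]
They have $2$, $0$ and $1$ sign changes, respectively.
\end{example}

The idea of following sign changes from one degree to the next is that of the last step of Lebl and Peters. The new point is that the classical lemma behind Descartes' rule of signs performs this count no matter which coefficients vanish. This makes the diagram, its nodes, the connectedness lemma and the filling lemma unnecessary. A similar recursion, with multiplication by $1+s$ and the opposite inequality, was used by Avenda\~no~\cite{Avendano} to bound the number of real zeros of a sparse polynomial on a line; see also~\cite{BE}.

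\subsection*{Outline}
The Preliminaries fix the definitions and state the combinatorial form of Theorem~\ref{thm:models}. Section~\ref{sec:models} derives the known parametrization of the models, and Section~\ref{sec:signs} proves the two facts about sign changes that we need. The degree bound is proved in Section~\ref{sec:bound}. Section~\ref{sec:discussion} contains examples and remarks. The proofs use no result from the papers cited above.

\section*{Preliminaries}

We work with parametrized models, as in~\cite[Section~2]{BM}.

\begin{definition}\label{def:model}
Let $p=(p_0,\dotsc,p_n)$ be a nonconstant tuple of nonzero functions in $\RR(t)$, and let $I\subseteq\RR$ be a nonempty union of intervals of positive length with $p(I)\subseteq\Delta_n$.
\begin{enumerate}
\item We call $\MM=p(I)$ a \emph{one-dimensional discrete model}. Its \emph{degree} is the degree of its Zariski closure in $\CC^{n+1}$.
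\item Let $Z\subseteq\PP^1(\CC)$ be the set of zeros and poles of the $p_\nu$. The \emph{ML degree} of $\MM$ is the number of zeros in $\PP^1(\CC)\setminus Z$, counted with multiplicity, of the differential
\[
\omega_u=\sum_{\nu=0}^n u_\nu\,\frac{dp_\nu}{p_\nu}
\]
of the log-likelihood, for general $u\in\CC^{n+1}$.
\end{enumerate}
\end{definition}

Thus critical points are counted on the parameter line, as in~\cite{BM}, rather than on the smooth locus of the image. We include $t=\infty$ so that the count is invariant under M\"obius changes of parameter. Requiring $p_\nu\neq0$ loses nothing, since deleting a zero coordinate only lowers $n$. As $I$ is infinite, the identity $\sum_\nu p_\nu=1$ holds in $\RR(t)$. In particular $n\geq1$.

Bik and Marigliano also state their bound in terms of \emph{chipsplitting games}.

\begin{definition}
Consider finitely supported arrays of integers $w=(w_{i,j})_{i,j\geq0}$.
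\begin{enumerate}
\item A \emph{splitting move} subtracts $1$ from some $w_{i,j}$ and adds $1$ to both $w_{i+1,j}$ and $w_{i,j+1}$.
\item An \emph{outcome} is an array reached from zero by splitting moves and their inverses.
\item An outcome is \emph{valid} if $w_{i,j}\geq0$ for all $(i,j)\neq(0,0)$. Its \emph{degree} is the largest $i+j$ with $w_{i,j}\neq0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:outcomes}
For every $n\geq 0$, a valid outcome with exactly $n+1$ positive entries has degree at most $2n-1$.
\end{theorem}

\section{Parametrizing the models}\label{sec:models}

The following normal form is due to Bik and Marigliano~\cite[Proposition~2.2]{BM} and is also the starting point of~\cite{ANO}. We include a proof to keep the paper self-contained.

\begin{proposition}\label{prop:param}
Let $\MM\subseteq\Delta_n$ be a one-dimensional discrete model of ML degree one. After a real M\"obius change of parameter, we have
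\begin{equation}\label{eq:form}
p_\nu=w_\nu t^{i_\nu}(1-t)^{j_\nu},\qquad w_\nu\in\RR_{>0},\quad i_\nu,j_\nu\in\ZZ_{\geq0}
\end{equation}
for $\nu=0,\dotsc,n$. Moreover, $\deg(\MM)\leq\max_\nu(i_\nu+j_\nu)$.
\end{proposition}

\begin{proof}
For general $u$, the form $\omega_u$ has a simple pole at each $z\in Z$, with residue $\sum_\nu u_\nu\ord_z(p_\nu)\neq0$, and no other poles. A nonzero rational differential on $\PP^1$ has two more poles than zeros, so $\#Z=3$. Being stable under conjugation, $Z$ contains a point of $\PP^1(\RR)$, which we move to $\infty$. Choose $t_0\in\RR\setminus Z$ with $p(t_0)\in\MM$. Then $p_\nu(t_0)>0$ for all $\nu$.

Suppose that the other two points of $Z$ are not real. They are then the roots of a real quadratic $q$ that is positive on $\RR$, and $p_\nu=w_\nu q^{e_\nu}$ with $w_\nu>0$ and $e_\nu\in\ZZ$. Distinct powers of $q$ are linearly independent and the $w_\nu$ are positive, so $\sum_\nu p_\nu=1$ forces all $e_\nu=0$. This is impossible because $p$ is nonconstant.

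Hence $Z$ cuts $\PP^1(\RR)$ into three arcs. Change the parameter so that $Z=\{0,1,\infty\}$ and the arc containing $t_0$ is $(0,1)$. Then $p_\nu=w_\nu t^{i_\nu}(1-t)^{j_\nu}$ with $w_\nu>0$ and integer exponents. On $(0,1)$ these functions are positive and sum to $1$. So they are bounded there, and no exponent is negative.

Finally, the equation of a general hyperplane pulls back under $p$ to a nonzero polynomial of degree at most $\max_\nu(i_\nu+j_\nu)$. This bounds the number of points in which the hyperplane meets the curve.
\end{proof}

\section{Sign changes}\label{sec:signs}

For a nonzero polynomial $f\in\RR[s]$, let $V(f)$ be the number of sign changes in its sequence of coefficients, zeros being skipped. Call a sequence \emph{alternating} if its entries are nonzero and consecutive entries have opposite signs. Then $V(f)+1$ is the length of a longest alternating subsequence of the coefficients of $f$.

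Both parts of the next lemma are classical. Part (a) is the key step in Gauss's proof of Descartes' rule of signs~\cite{Gauss}.

\begin{lemma}\label{lem:signs}
Let $f,g\in\RR[s]$ be nonzero.
\begin{enumerate}
\item If $g=(1-s)f$, then $V(g)\geq V(f)+1$.
\item If $g$ differs from $f$ in only one coefficient, then $V(g)\geq V(f)-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=\sum_i a_is^i$, and let $a_{e_1},\dotsc,a_{e_m}$ be a longest alternating subsequence of its coefficients.

(a) Put $e_0=-1$ and $e_{m+1}=\deg(f)+1$, so that $a_{e_0}=a_{e_{m+1}}=0$. The $m+1$ numbers
\[
a_{e_r}-a_{e_{r-1}}=\sum_{e_{r-1}<i\leq e_r}(a_i-a_{i-1}),\qquad r=1,\dotsc,m+1,
\]
form an alternating sequence. Each summand $a_i-a_{i-1}$ is the coefficient of $s^i$ in $g$. Choosing from each sum a summand with the sign of that sum gives an alternating subsequence of length $m+1$ for $g$.

(b) If the altered coefficient is some $a_{e_r}$, delete it from the subsequence, together with $a_{e_{r+1}}$ if $r<m$. This leaves an alternating subsequence of length at least $m-2$ for $g$.
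\end{proof}

\section{From sign changes to the degree bound}\label{sec:bound}

Both theorems follow from the next statement, which is the bound of D'Angelo, Kos and Riehl with $N=n+1$. The exponent pairs need not be distinct.

\begin{proposition}\label{prop:bound}
Let $n\geq1$, and let $p_0,\dotsc,p_n$ be polynomials of the form~\eqref{eq:form} with sum $1$. Then $i_\nu+j_\nu\leq 2n-1$ for all $\nu$.
\end{proposition}

\begin{proof}
Put $d_\nu=i_\nu+j_\nu$ and relabel so that $d_0\leq\dotsb\leq d_n$. Comparing degrees in $p_n=1-p_0-\dotsb-p_{n-1}$ shows that $d_n=d_{n-1}$.

Substitute $t=s/(s-1)$, so that $p_\nu=w_\nu(-s)^{i_\nu}/(1-s)^{d_\nu}$, and set
\[
f_k=(1-s)^{d_k}\,(p_k+\dotsb+p_n),\qquad k=0,\dotsc,n-1.
\]
Each $f_k$ is nonzero, because it is positive at $s=-1$, where $t=1/2$. We have
\[
f_0=(1-s)^{d_0},\qquad f_{k+1}=(1-s)^{d_{k+1}-d_k}\,\bigl(f_k-w_k(-s)^{i_k}\bigr).
\]
So the $f_k$ are polynomials in $s$, and the last factor is nonzero since $f_{k+1}$ is. Lemma~\ref{lem:signs} gives
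\[
V(f_0)\geq d_0,\qquad V(f_{k+1})\geq V(f_k)-2+(d_{k+1}-d_k),
\]
and hence $V(f_k)\geq d_k-2k$ by induction. Since $d_{n-1}=d_n$, the polynomial
\[
f_{n-1}=w_{n-1}(-s)^{i_{n-1}}+w_n(-s)^{i_n}
\]
has at most two terms. Therefore $1\geq V(f_{n-1})\geq d_n-2(n-1)$, that is, $d_n\leq 2n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
Combine Propositions~\ref{prop:param} and~\ref{prop:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outcomes}]
As $t+(1-t)=1$, splitting moves preserve the polynomial $\sum_{i,j}w_{i,j}t^i(1-t)^j$. So this polynomial is zero for every outcome $w$. If $w$ is valid with $n+1$ positive entries, then setting $t=1/2$ shows that $w_{0,0}<0$. Dividing by $-w_{0,0}$ expresses $1$ as a sum of $n+1$ nonconstant polynomials of the form~\eqref{eq:form}. Hence $n\geq1$, and Proposition~\ref{prop:bound} applies.
\end{proof}

\section{Examples and Discussion}\label{sec:discussion}

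The bound in Proposition~\ref{prop:bound} is attained for every $n\geq1$; see~\cite[Section~2]{DKR} or~\cite[Section~8]{BM}. Whenever it is attained, every estimate of sign changes in our proof is an equality, so $V(f_k)=d_k-2k$ for all $k$.

\begin{example}
One of the degree-$7$ models in $\Delta_4$ listed in~\cite[Section~8]{BM} comes from the identity
\[
7t(1-t)^3+7t^3(1-t)+7t^3(1-t)^3+t^7+(1-t)^7=1.
\]
For this model the proof runs as follows.
\[
\begin{array}{c|c|c|rrrrrrrr|c}
k&p_k&d_k&\multicolumn{8}{c|}{\text{coefficients of }f_k}&V(f_k)\\\hline
0&7t(1-t)^3&4&1&-4&6&-4&1&&&&4\\
1&7t^3(1-t)&4&1&3&6&-4&1&&&&2\\
2&7t^3(1-t)^3&6&1&1&1&-6&1&1&1&&2\\
3&t^7&7&1&0&0&0&0&0&0&-1&1
\end{array}
\]
\end{example}

We end with two remarks that relate the argument to the earlier proofs.

\begin{remark}
Let $P=\sum_\nu w_\nu x^{i_\nu}y^{j_\nu}$, and let $Q_e$ be the homogeneous part of degree $e$ of $(P-1)/(x+y-1)$. If $d_{k-1}<d_k$, then $f_k=(1-s)\,Q_{d_k-1}(-s,1)$. In this sense the $f_k$ follow the rows of the Newton diagram. The count in~\cite[Section~3]{LP} requires every entry of a row to be nonzero, which is why the diagram must first be filled. Lemma~\ref{lem:signs} requires only one nonzero entry, and evaluation at $t=1/2$ supplies it.
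\end{remark}

\begin{remark}
That evaluation is the only use of positivity in the proof of Proposition~\ref{prop:bound}. The proposition therefore holds for nonzero real weights $w_\nu$ of either sign, provided that, with the terms ordered by degree, none of the sums $p_k+\dotsb+p_n$ is identically zero. Lebl and Peters~\cite{LP} also treat signed weights. Their result covers, in addition, indecomposable relations without a constant term, which do not arise from models.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ANO}
C.~Am\'endola, V.~D.~Nguyen and J.~Oldekop,
\emph{One-dimensional discrete models of maximum likelihood degree one},
arXiv:2507.18686.

\bibitem{Avendano}
M.~Avenda\~no,
\emph{The number of roots of a lacunary bivariate polynomial on a line},
J. Symbolic Comput. \textbf{44} (2009), 1280--1284.

\bibitem{BE}
F.~Bihan and B.~El Hilany,
\emph{A sharp bound on the number of real intersection points of a sparse plane curve with a line},
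arXiv:1506.03309.

\bibitem{BM}
A.~Bik and O.~Marigliano,
\emph{Classifying one-dimensional discrete models with maximum likelihood degree one},
arXiv:2205.09547.

\bibitem{BG}
J.~Brooks and D.~Grundmeier,
\emph{Sum of squares conjecture: the monomial case in $\CC^3$},
arXiv:2107.14739.

\bibitem{DKR}
J.~P.~D'Angelo, \v{S}.~Kos and E.~Riehl,
\emph{A sharp bound for the degree of proper monomial mappings between balls},
J. Geom. Anal. \textbf{13} (2003), 581--593.

\bibitem{Gauss}
C.~F.~Gauss,
\emph{Beweis eines algebraischen Lehrsatzes},
J. Reine Angew. Math. \textbf{3} (1828), 1--4.

\bibitem{LP}
J.~Lebl and H.~Peters,
\emph{Polynomials constant on a hyperplane and CR maps of hyperquadrics},
Mosc. Math. J. \textbf{11} (2011), 285--315; arXiv:0910.2673.

\end{thebibliography}

\end{document}
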